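\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage[headings]{fullpage}
\usepackage{parskip}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Sier}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\LH}{\mathrm{LH}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Cat}{\mathbf{Cat}(\mathbf{Loc})}
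\newcommand{\ACat}{\mathbf{ACat}(\mathbf{Loc})}
\newcommand{\AGrpd}{\mathbf{AGrpd}(\mathbf{Loc})}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\le}{\leqslant}
\renewcommand{\phi}{\varphi}

\title{Generic bundles via countable diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manuell and Wrigley showed that the models of a geometric theory in local homeomorphisms, and the models of a dual geometric theory in proper separated maps, are classified by explicit localic categories. We give a short proof of both theorems at once, for any set of sorts. It rests on one observation: a bundle is a subquotient of $\N$ (respectively, of Cantor space) as soon as its diagonal (respectively, the complement of its diagonal) is a countable union of open rectangles, and this can always be arranged by multiplying the base by a single forcing locale. The proof does not need the real numbers, the calculus of generalised presentations, effective descent of internal functors, or classifying toposes.
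\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

To classify a kind of bundle is to find one such bundle from which all others arise by pullback, in an essentially unique way. For sheaves on locales this can be done with a localic groupoid, as a consequence of the representation theorem of Joyal and Tierney \cite{JT} and its refinements \cite{Moerdijk,Bunge}. Henry and Townsend \cite{HT} found a classifying groupoid for compact Hausdorff locales, and Townsend \cite{Townsend} has since obtained a classifying category for locally compact locales.

Manuell and Wrigley \cite{MW}, continuing \cite{MW23}, proved a theorem that allows the bundles to carry logical structure and that names the classifier. Let $\T$ be a geometric theory, interpreted in local homeomorphisms, or a dual geometric theory, interpreted in proper separated maps. They define a localic category $\rG$ whose objects are the models of $\T$ on subquotients of $\N$ in the first case and of $2^\N$ in the second. Their main result \cite[Theorems 6.5 and 6.6]{MW} is a pseudonatural equivalence between the models of $\T$ over an arbitrary localic category $\cH$ and the anafunctors from $\cH$ to $\rG$.

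The purpose of this paper is to give a simpler proof of that result (Theorem~\ref{thm:main}), with the same classifying category and the same generic model.

\subsection*{Classifying categories via the diagonal}

The main difficulty is to show that every proper separated bundle is locally a subquotient of Cantor space. In \cite[Theorem 3.7]{MW} this is done inside sheaf toposes. A first forcing extension makes the locale completely regular, so that it embeds in a Tychonoff cube, and a second makes the cube countable. A localic axiom of choice and a theorem on products of proper surjections then show that Cantor space covers the cube. The arguments of \cite{HT,Townsend} do not involve Cantor space and do not identify the classifier in these terms. They represent a locale by a lattice with extra properties or structure, use the stability of this representation under geometric morphisms, and take a Joyal--Tierney cover of the classifying topos of such lattices.

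We look at the diagonal instead. If $X \to B$ is separated, then the complement of its diagonal is open, and so is a union of rectangles $U_i \times_B V_i$. Suppose that countably many suffice. Call a binary sequence a code for $x$ if, for each $n$, its $n$th digit names one of $U_n$ and $V_n$ that does not contain $x$. Distinct points of a fibre cannot share a code, and every point has a code because $U_n$ and $V_n$ are disjoint. The pointfree proof is hardly longer than this description. Moreover, the rectangles are indexed by an ordinary set, so one forcing locale makes them countable over the whole base. The same step works for local homeomorphisms, and it handles all sorts simultaneously. The latter point matters, since a dual geometric theory with infinitely many sorts cannot be made single-sorted in the usual way \cite[Remark 4.1]{MW}.

Two smaller changes shorten the rest of the proof. We construct the generic model as a quotient, so that it is a bundle and satisfies the axioms by construction; this replaces the manipulation of presentations in \cite[\S\S 2.3, 2.4 and 4.4]{MW}. We also descend actions directly, in place of the passage through effective descent morphisms of internal categories in \cite[\S 5]{MW}.

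Much of the framework is borrowed. The use of subquotients and forcing is that of \cite{MW}, and the forcing locale goes back to \cite{JT}. The coding above is a pointfree, fibrewise form of the classical proof that a compact Hausdorff space is an image of a closed subspace of a Cantor cube \cite[Theorem 3.2.2]{Engelking}, and its hypothesis is modelled on \v{S}ne\u{\i}der's metrisation theorem for compact spaces with $G_\delta$ diagonal \cite{Sneider}. The last two steps follow the usual argument for presenting a stack by an atlas; see \cite{BP}, \cite[Proposition 4.2]{HT} and \cite[\S 5]{Townsend}.

\subsection*{Overview}

The argument is arranged in the following order.
\begin{enumerate}
\item Section~\ref{sec:background} fixes notation and states the standard facts that we assume. No result of \cite{MW} is among them.
\item In Section~\ref{sec:forcing} we show that every family of bundles admits codes after one open surjection.
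\item In Section~\ref{sec:generic} we build the classifying category and its generic model, and check that they are those of \cite{MW}.
\item Section~\ref{sec:descent} shows that models descend along surjective weak equivalences.
\item Section~\ref{sec:universal} deduces the universal property, for categories and for groupoids.
\item Section~\ref{sec:conclusion} records two by-products.
\end{enumerate}

\section{Background}\label{sec:background}

We write $\cO X$ for the frame of a locale $X$ and $f^*$ for the frame homomorphism of a map $f$. A \emph{point} of $X$ is a map $Y \to X$ from any locale $Y$. Excluded middle is not used.

\subsection{Bundles}

A map $f$ is \emph{open} if $f^*$ has a left adjoint $f_!$ with $f_!(f^*u \wedge v) = u \wedge f_!v$. It is \emph{proper} if the right adjoint $f_*$ preserves directed joins and $f_*(f^*u \vee v) = u \vee f_*v$. Throughout, $J$ is one of the two symbols $\LH$ and $\PS$, and the following table fixes our terms.

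\begin{center}
\begin{tabular}{lll}
\toprule
 & $J = \LH$ & $J = \PS$ \\
\midrule
$J$-map & open map & proper map \\
$J$-sublocale & open sublocale & closed sublocale \\
bundle & local homeomorphism & proper separated map \\
the locale $P$ & $\N$ & $2^\N$ \\
logic & geometric: $=, \wedge, \bigvee, \exists$ & dual geometric: $=, \bigwedge, \vee, \exists$ \\
\bottomrule
\end{tabular}
\end{center}

In both cases a bundle is a $J$-map whose diagonal is a $J$-map, and $P \to 1$ is a bundle. A \emph{cover} is an effective descent morphism of locales, that is, a map $B' \to B$ such that pullback is an equivalence from $\Loc/B$ to the category of locales over $B'$ with descent data. We use five standard facts.

\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
\item\label{F:maps} $J$-maps are stable under composition and pullback, and the adjoints $f_!$ (respectively, $f_*$) satisfy the Beck--Chevalley condition. Thus the image of a $J$-sublocale under a $J$-map is a $J$-sublocale, and its formation commutes with pullback \cite[\S V.4]{JT}, \cite[\S 4]{Vermeulen}.

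\item\label{F:covers} Covers are stable under composition and pullback, and each is the coequaliser of its kernel pair \cite[\S B1.5]{Elephant}. Open surjections and proper surjections are covers \cite{JT,Vermeulen}.

\item\label{F:quotients} If $D \to B$ is a bundle, then every equivalence relation that is a $J$-sublocale of $D \times_B D$ is the kernel pair of a surjection $D \to X$ of bundles over $B$. This is the effectiveness of equivalence relations among sets and among compact Hausdorff locales \cite{KT}, read in sheaves on $B$ by means of \cite[Theorem C1.6.3]{Elephant}.

\item\label{F:exp} The locale $P^k$ is locally compact, so the exponential $\Sier^{P^k}$ of Sierpi\'nski space exists \cite{Hyland}. Maps $B \to \Sier^{P^k}$ correspond, naturally in $B$, to $J$-sublocales of $P^k \times B$ (by taking complements when $J = \PS$).

\item\label{F:forcing} For a set $I$, let $L_I$ be the locale of partial surjections from $\N$ to $I$. Its frame has generators $[n \mapsto i]$ for $n \in \N$ and $i \in I$, and relations
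\[
[n \mapsto i] \wedge [n \mapsto j] \le \bigvee \{1 \mid i = j\},
\qquad
\bigvee_{n \in \N} [n \mapsto i] = 1 .
\]
Then $L_I \to 1$ is an open surjection \cite[Examples C1.2.8 and C3.3.11(c)]{Elephant}.
\end{enumerate}

By \ref{F:maps}, bundles are stable under base change, finite products over the base and passage to $J$-sublocales. A map over $B$ between bundles is a $J$-map, being the composite of its graph and a projection. A monic $J$-map is the inclusion of a $J$-sublocale, by the Beck--Chevalley condition for its kernel pair; if it is also surjective, it is invertible.

By \ref{F:covers}, if $X' \to X$ is a cover then $\cO X$ is the equaliser of $\cO X' \rightrightarrows \cO(X' \times_X X')$. Hence inverse image is an order isomorphism from the $J$-sublocales of $X$ to those $J$-sublocales of $X'$ that are saturated under the kernel pair.

\subsection{Models}

Fix a theory $\T$, that is, a set of sequents $\phi \vdash \psi$ in the logic of the table. As in \cite{MW}, the signature is relational. It may have any set of sorts.

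A \emph{structure} $M$ over a locale $B$ assigns a bundle $A^M \to B$ to each sort $A$, and a $J$-sublocale $R^M$ of
\[
\vec A^M = A_1^M \times_B \dots \times_B A_k^M
\]
to each relation symbol $R$ of type $\vec A = (A_1, \dots, A_k)$. A formula $\phi$ in context $\vec A$ is interpreted as a $J$-sublocale $\phi^M \subseteq \vec A^M$, using diagonals, inverse images, intersections, unions and images. This interpretation commutes with base change, by \ref{F:maps} and because inverse image maps on opens are frame homomorphisms. We call $M$ a \emph{model} if $\phi^M \le \psi^M$ for every axiom $\phi \vdash \psi$. A \emph{homomorphism} is a family of maps over $B$, one for each sort, that preserves the relations. This defines a category $\Mod(B)$. We write $M_x$ for the pullback of $M$ along $x \colon Y \to B$, and suppress the canonical isomorphisms between iterated pullbacks.

A \emph{localic category} $\cH = (H_1 \rightrightarrows H_0)$ is a category internal to $\Loc$. Its points with domain $Y$ form an ordinary category $\cH(Y)$. A \emph{model over $\cH$} is a model $M$ over $H_0$ together with an \emph{action}: a homomorphism $M_h \colon M_x \to M_y$ for each arrow $h \colon x \to y$ of each $\cH(Y)$, compatible with identities, composition and base change in $Y$. By the Yoneda lemma this is the same as an action of $H_1$ on each sort such that the relations are stable under the diagonal action, which is the formulation in \cite[\S 4.2]{MW}. Homomorphisms are required to commute with the actions, and we obtain a category $\Mod(\cH)$.

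An internal functor $\Phi \colon \cK \to \cH$ pulls models back by $(\Phi^*M)_k = M_{\Phi k}$, and an internal transformation $\tau \colon \Phi \Rightarrow \Psi$ induces $M_\tau \colon \Phi^*M \to \Psi^*M$. This makes $\Mod$ a pseudofunctor $\Cat^\op \to \CAT$.

\subsection{Anafunctors}\label{sec:ana}

An internal functor $\Xi \colon \cK \to \cH$ is a \emph{surjective weak equivalence} if $\Xi_0$ is a cover and each $\cK(Y) \to \cH(Y)$ is fully faithful. An \emph{anafunctor} from $\cH$ to $\cH'$ is a span $\cH \leftarrow \cK \to \cH'$ whose left leg is a surjective weak equivalence. A 2-cell between two anafunctors is an internal transformation between their right legs, restricted to the fibre product of their left legs.

These data form a bicategory $\ACat$, which is the localisation of $\Cat$ at the surjective weak equivalences in the sense of \cite{Pronk}; see \cite[\S 5 and Theorem 7.2]{Roberts12} and \cite{Roberts21}. In particular, a pseudofunctor that sends surjective weak equivalences to equivalences extends, essentially uniquely, to $\ACat$. The full sub-bicategory on the localic groupoids is $\AGrpd$.

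\section{Forcing a countable diagonal}\label{sec:forcing}

This section contains all the topology in the proof. We first find codes under a countability hypothesis, and then force that hypothesis to hold.

\begin{definition}
Let $X \to B$ be a bundle.
\begin{enumerate}
\item A \emph{code} for $X$ is a $J$-sublocale $D \subseteq P \times B$ together with a surjection $c \colon D \to X$ over $B$.
\item The open $\delta_X$ of $X \times_B X$ is the diagonal if $J = \LH$, and the complement of the diagonal if $J = \PS$.
\end{enumerate}
\end{definition}

The map $c$ of a code is a surjective $J$-map, and hence a cover. In particular, codes are stable under base change.

\begin{lemma}\label{lem:countable}
If $\delta_X = \bigvee_{n \in \N} U_n \times_B V_n$ for some opens $U_n$ and $V_n$ of $X$, then $X$ has a code.
\end{lemma}

\begin{proof}
It is enough to find a $J$-sublocale $D \subseteq P \times X$ such that $D \to X$ is surjective and $D \to P \times B$ is monic, since a monic map of bundles is the inclusion of a $J$-sublocale. To be monic means that $x = y$ whenever $(s,x)$ and $(s,y)$ are points of $D$ over the same point of $B$.

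Let $J = \LH$, and put $D = \bigvee_n \{n\} \times (U_n \wedge V_n)$. Restricting the hypothesis to the diagonal gives $\bigvee_n U_n \wedge V_n = 1$, so $D \to X$ is surjective. Given $(s,x)$ and $(s,y)$ as above, on the open $s^*\{n\}$ the pair $(x,y)$ lies in $U_n \times_B V_n$, and so in the diagonal. These opens have join $1$, whence $x = y$.

Let $J = \PS$. Restricting to the diagonal now gives $U_n \wedge V_n = 0$. Let $C_n^0$ and $C_n^1$ be the complementary opens of $2^\N$ on which the $n$th digit is $0$ and $1$. Put
\[
W_k = \bigvee_{n < k} (C_n^0 \times U_n) \vee (C_n^1 \times V_n),
\]
and let $D \subseteq 2^\N \times X$ be the closed complement of $W = \bigvee_k W_k$. Given $(s,x)$ and $(s,y)$ as above, we have
\[
x^*U_n \wedge y^*V_n \le (s^*C_n^0 \wedge x^*U_n) \vee (s^*C_n^1 \wedge y^*V_n) = 0
\]
for every $n$. Therefore $(x,y)^*\delta_X = 0$, which says that $x = y$.

The projection $\pi \colon 2^\N \times X \to X$ is proper, so the image of $D$ is the closed complement of $\pi_*W = \bigvee_k \pi_*W_k$. It remains to show that $\pi_*W_k = 0$. Write $U_n^0 = U_n$ and $U_n^1 = V_n$. Each word $\sigma \in 2^k$, padded with zeros, gives a constant section of $\pi$. Pulling back $\pi^*\pi_*W_k \le W_k$ along this section gives $\pi_*W_k \le \bigvee_{n<k} U_n^{\sigma(n)}$. By finite distributivity,
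\[
\pi_*W_k \le \bigwedge_{\sigma \in 2^k} \bigvee_{n<k} U_n^{\sigma(n)} = \bigvee_{n<k} U_n \wedge V_n = 0. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:codes}
For any set-indexed family of bundles $X_A \to B$, there is a locale $L$ such that $L \to 1$ is an open surjection and every bundle $L \times X_A \to L \times B$ has a code.
\end{theorem}

\begin{proof}
Let $I_A$ be the set of pairs $i = (U_i,V_i)$ of opens of $X_A$ with $U_i \times_B V_i \le \delta_{X_A}$. Rectangles form a base of $X_A \times_B X_A$, so these rectangles have join $\delta_{X_A}$. Take $L = L_I$ as in \ref{F:forcing}, where $I$ is the disjoint union of the sets $I_A$.

Fix $A$, write $X = X_A$, and define opens of $L \times X$ by
\[
U'_n = \bigvee_{i \in I_A} [n \mapsto i] \times U_i,
\qquad
V'_n = \bigvee_{i \in I_A} [n \mapsto i] \times V_i .
\]
The fibre square of $L \times X$ over $L \times B$ is $L \times (X \times_B X)$. There the two relations of $L$, used in turn, give
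\begin{align*}
\bigvee_n U'_n \times_{L \times B} V'_n
&= \bigvee_{n,i,j} \bigl([n \mapsto i] \wedge [n \mapsto j]\bigr) \times (U_i \times_B V_j) \\
&= \bigvee_{n,i} \, [n \mapsto i] \times (U_i \times_B V_i)
 = L \times \delta_X .
\end{align*}
The last open is $\delta_{L \times X}$, so Lemma~\ref{lem:countable} applies.
\end{proof}

\section{Coded models and the generic bundle}\label{sec:generic}

We now show that models equipped with codes are the points of a locale. Applied to the theory of homomorphisms, the same result supplies the locale of arrows.

\subsection{The locale of coded models}

A \emph{coded structure} over $B$ is a structure $M$ with a chosen code $c_A \colon D_A \to A^M$ for each sort. We identify two coded structures if they have the same $D_A$ and there is an isomorphism between them commuting with the $c_A$. Such an isomorphism is unique, as the $c_A$ are surjective.

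For a context $\vec A$ of length $k$, the product over $B$ of the codes is a cover $c \colon D_{\vec A} \to \vec A^M$, where $D_{\vec A}$ is a $J$-sublocale of $P^k \times B$. For a formula $\phi$ in this context, put
\[
\widehat\phi = c^{-1}(\phi^M) \subseteq P^k \times B .
\]
This commutes with base change, and $\phi^M \le \psi^M$ if and only if $\widehat\phi \le \widehat\psi$.

\begin{proposition}\label{prop:objects}
The functor sending a locale $B$ to the set of coded models of $\T$ over $B$ is representable.
\end{proposition}

\begin{proof}
A coded structure gives $J$-sublocales ${\sim_A} \subseteq P^2 \times B$, the kernel pairs of the $c_A$, and $J$-sublocales $\widehat R \subseteq P^k \times B$. These satisfy the following conditions, stated for points over a common point of $B$.
\begin{enumerate}[(a)]
\item Each $\sim_A$ is symmetric and transitive.
\item If $\vec p \in \widehat R$, then $p_i \sim_{A_i} p_i$ for all $i$. If also $p_i \sim_{A_i} q_i$ for all $i$, then $\vec q \in \widehat R$.
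\end{enumerate}
Conversely, any family of $J$-sublocales satisfying (a) and (b) comes from exactly one coded structure. Indeed, $D_A$ must be $\{p \mid p \sim_A p\}$. By \ref{F:quotients}, $\sim_A$ is the kernel pair of a surjection $c_A \colon D_A \to A^M$ of bundles, which is its coequaliser by \ref{F:covers}. Condition (b) then says that $\widehat R$ is a saturated $J$-sublocale of $D_{\vec A}$, so it is the inverse image of a unique $R^M$.

By \ref{F:exp}, arbitrary families $({\sim_A}, \widehat R)$ are represented by
\[
Z = \prod_A \Sier^{P^2} \times \prod_R \Sier^{P^{k(R)}},
\]
where $k(R)$ is the arity of $R$. We cut $Z$ down using the following observation. Given a locale $Y$ and $J$-sublocales $S, S' \subseteq P^m \times Y$, a point $y$ of $Y$ satisfies $S_y \le S'_y$ if and only if it lies in the equaliser of the maps $Y \rightrightarrows \Sier^{P^m}$ that classify $S$ and $S \cap S'$.

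Each condition in (a) and (b) is an inclusion of this form with $Y = Z$. The intersection $Z'$ of the resulting equalisers therefore represents coded structures, and carries a universal one. Each axiom $\phi \vdash \psi$ of $\T$ gives a further inclusion $\widehat\phi \le \widehat\psi$, now with $Y = Z'$. Intersecting these equalisers too gives a locale that represents coded models.
\end{proof}

We write $\rG_0$ for this locale, and $\rE$ for the underlying model of the universal coded model over it.

\subsection{The classifying category}

\begin{proposition}\label{prop:category}
There is a localic category $\rG$ with locale of objects $\rG_0$, and an action of $\rG$ on $\rE$, with the following properties for every locale $B$.
\begin{enumerate}[label=\textup{(G\arabic*)},ref=\textup{(G\arabic*)}]
\item\label{G:arrows} For objects $x,y$ of $\rG(B)$, the map $g \mapsto \rE_g$ is a bijection from arrows $x \to y$ to homomorphisms $\rE_x \to \rE_y$.
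\item\label{G:objects} Every model over $B$ whose sorts have codes is isomorphic to $\rE_x$ for some $x \colon B \to \rG_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\T^\to$ consist of two disjoint copies of $\T$, marked by superscripts $1$ and $2$, together with a relation symbol $\alpha_A$ of type $(A^1,A^2)$ for each sort $A$ and the axioms
\begin{gather*}
\alpha_A(u,v) \wedge \alpha_A(u,v') \vdash v = v',
\qquad
\top \vdash \exists v.\ \alpha_A(u,v), \\
R^1(\vec u) \wedge \alpha_{A_1}(u_1,v_1) \wedge \dots \wedge \alpha_{A_k}(u_k,v_k) \vdash R^2(\vec v).
\end{gather*}
The new axioms are finitary, so $\T^\to$ is in the same logic as $\T$. The first two say that the projection $\alpha_A \to A^1$ is monic and surjective, hence invertible, so that $\alpha_A$ is the graph of a map. Conversely, the graph of any map of bundles is a $J$-sublocale. A coded model of $\T^\to$ is thus a pair of coded models of $\T$ with an arbitrary homomorphism between their underlying models.

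Proposition~\ref{prop:objects}, applied to $\T^\to$, now gives a locale $\rG_1$ and a natural bijection
\[
\Loc(B,\rG_1) \cong \{\, (x,y,f) \mid x,y \colon B \to \rG_0,\ f \colon \rE_x \to \rE_y \,\}.
\]
Identities and composition of homomorphisms commute with base change, so by the Yoneda lemma they make $\rG_1 \rightrightarrows \rG_0$ a localic category. It acts on $\rE$ by $\rE_{(x,y,f)} = f$. Then \ref{G:arrows} holds by construction, and \ref{G:objects} by the definition of $\rG_0$.
\end{proof}

\subsection{Comparison with the original presentations}\label{sec:comparison}

We check that $\rG$ and $\rE$ are the objects called $\rG^J(\T)$ and $\rE^J(\T)$ in \cite{MW}. Nothing else in the proof depends on this subsection. A generalised presentation defines the sublocale of a product of powers of $\Sier$ on which its relations hold, so we need only compare points.\footnote{Two side conditions are tacit in the printed presentations: a quantified variable $p$ must satisfy $p \sim p$, and the generators $[\alpha^A(p) = q]$ must obey condition (b) like any other relation. Both are needed for the descriptions of the points in \cite[Remarks 4.17 and 4.24]{MW}, and we read the definitions as including them.}

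\emph{Objects and arrows.} The presentation in \cite[Definition 4.14]{MW} describes a sublocale of $Z$. Its relations are (a), (b) and, for each axiom, $D_{\vec A} \cap \phi_{\vec p} \le \psi_{\vec p}$. Here $\phi_{\vec p}$ is obtained from $\phi$ by replacing $=$ with $\sim$ and $R$ with $\widehat R$, and by quantifying over the $D_A$. We have $D_{\vec A} \cap \phi_{\vec p} = \widehat\phi$ by induction: this is the definition for atomic formulae, inverse images preserve the connectives, and the case of $\exists$ follows from \ref{F:maps} because $c_A$ is a cover. So the sublocale is $\rG_0$. The presentation in \cite[Definition 4.23]{MW} is the corresponding one for $\T^\to$, with $[\alpha^A(p) = q]$ standing for $\widehat{\alpha_A}$. Its identities are the relations $\sim_A$ and its composition is that of relations, so it defines our category $\rG$.

\emph{The generic model.} A point of the locale assigned to a sort $A$ in \cite[Definition 4.16]{MW} consists of a point $x \colon B \to \rG_0$ and a saturated $J$-sublocale $C \subseteq D_A$ over $B$, such that $C \times_B C \le {\sim_A}$ and $C \to B$ is surjective. Equivalently, $C = c_A^{-1}(S)$ for a $J$-sublocale $S$ of $A^{\rE_x}$ such that $S \to B$ is monic and surjective. Such an $S$ is just a section of $A^{\rE_x}$, so this locale is our $A^{\rE}$. The relation $R$ is defined there to hold of those tuples of classes that meet $\widehat R$, and the action \cite[Definition 4.25]{MW} takes a class to its image under $\widehat{\alpha_A}$. These are our $R^{\rE}$ and our action.

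\section{Descent for models}\label{sec:descent}

Our next task is to show that models can be pulled back along anafunctors. We begin with a cover of locales. The descent of $J$-maps in the following lemma is \cite[Proposition 3.6]{HT}, which we reprove without powerlocales.

\begin{lemma}\label{lem:stack}
For a cover $B' \to B$, pullback is an equivalence from $\Mod(B)$ to the category of models over $B'$ with descent data.
\end{lemma}

\begin{proof}
Locales and maps descend by the definition of a cover. Use one prime for pullback to $B'$ and two for pullback to $B' \times_B B'$. For every $X$ over $B$, the frame $\cO X$ is the equaliser of $\cO X' \rightrightarrows \cO X''$.

Suppose that $f \colon X \to Y$ is a map over $B$ and that $f'$ is a $J$-map. By the Beck--Chevalley condition, $f'_!$ and $f''_!$ (respectively, $f'_*$ and $f''_*$) commute with both projections. They therefore induce a map $\cO X \to \cO Y$ between the equalisers. Since these are subframes, the induced map is still adjoint to $f^*$, satisfies the Frobenius law and, when $J = \PS$, preserves directed joins. So $f$ is a $J$-map. Applying this to $X \to B$ and to its diagonal shows that bundles descend.

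The equaliser also shows that $J$-sublocales compatible with the descent data descend uniquely, and that inclusions between them can be tested over $B'$. Hence the relations descend, and so do the validity of the axioms and the property of being a homomorphism.
\end{proof}

\begin{proposition}\label{prop:descent}
If $\Xi \colon \cK \to \cH$ is a surjective weak equivalence, then $\Xi^* \colon \Mod(\cH) \to \Mod(\cK)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $q = \Xi_0$. For points $a,b$ of $K_0$, each arrow $h \colon qa \to qb$ has a unique lift $h_{ab} \colon a \to b$. An arbitrary arrow $h$ of $\cH(Y)$ acquires a lift over the cover
\[
Y' = K_0 \times_{H_0} Y \times_{H_0} K_0 \longrightarrow Y,
\]
and likewise a composable pair lifts over a cover. For a model $N$ over $\cK$, the homomorphisms $N_{1_{ab}}$, where $qa = qb$, form a descent datum for $q$. When $N = \Xi^*M$, this is the canonical descent datum.

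A homomorphism $\Xi^*M \to \Xi^*M'$ respects these descent data. By Lemma~\ref{lem:stack} it is the pullback of a unique homomorphism $f$ over $H_0$. This $f$ commutes with the action of every arrow that lifts, and hence of every arrow, because equality of homomorphisms can be tested on a cover. Thus $\Xi^*$ is fully faithful.

Now let $N$ be a model over $\cK$. By Lemma~\ref{lem:stack} we may suppose that $N_a = M_{qa}$ for a model $M$ over $H_0$, and that every $N_{1_{ab}}$ is an identity. Any two lifts of an arrow $h \colon x \to y$ satisfy
\[
h_{a'b'} = 1_{bb'} \circ h_{ab} \circ 1_{a'a},
\]
so they act by the same homomorphism. The action of the tautological lift over $Y'$ therefore has equal pullbacks to $Y' \times_Y Y'$, and descends to a homomorphism $M_h \colon M_x \to M_y$ over $Y$. It is the unique one that becomes $N_k$ after any base change over which $h$ has a lift $k$. So $h \mapsto M_h$ commutes with base change. It preserves identities and composites, since it does so on covers where they lift. This makes $M$ a model over $\cH$ with $\Xi^*M = N$.
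\end{proof}

By \S\ref{sec:ana}, $\Mod$ now extends to a pseudofunctor $\ACat^\op \to \CAT$. An anafunctor $F = (\Xi,\Phi)$ acts by the functor $F^*$ determined by $\Xi^*F^* \cong \Phi^*$.

\section{The universal property of the generic model}\label{sec:universal}

We can now prove the theorem of Manuell and Wrigley. The cases $J = \LH$ and $J = \PS$ are Theorems 6.5 and 6.6 of \cite{MW}, respectively.

\begin{theorem}\label{thm:main}
Let $\T$ be a geometric theory and $J = \LH$, or a dual geometric theory and $J = \PS$. Then $F \mapsto F^*\rE$ is an equivalence of categories
\[
\ACat(\cH, \rG) \simeq \Mod(\cH),
\]
pseudonatural in the object $\cH$ of $\ACat$.
\end{theorem}

\begin{proof}
The functors $F \mapsto F^*\rE$ form the pseudonatural transformation that corresponds to $\rE \in \Mod(\rG)$ under the bicategorical Yoneda lemma. We show that each is fully faithful and essentially surjective.

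First take internal functors $\Phi,\Psi \colon \cK \to \rG$. By \ref{G:arrows}, arrows $\tau \colon \Phi_0 \to \Psi_0$ of $\rG(K_0)$ correspond to homomorphisms $\rE_\tau \colon \rE_{\Phi_0} \to \rE_{\Psi_0}$, and $\tau$ is natural exactly when $\rE_\tau$ commutes with the actions of $\cK$. So transformations $\Phi \Rightarrow \Psi$ correspond to homomorphisms $\Phi^*\rE \to \Psi^*\rE$.

Given anafunctors $F$ and $F'$ from $\cH$ to $\rG$, let $\Xi \colon \cK \to \cH$ be the fibre product of their left legs, and let $\Phi$ and $\Psi$ be their right legs restricted to $\cK$. A 2-cell $F \Rightarrow F'$ is a transformation $\tau \colon \Phi \Rightarrow \Psi$, and it is sent to the homomorphism $F^*\rE \to F'^*\rE$ whose pullback along $\Xi$ is $\rE_\tau$. This is a bijection by the previous paragraph and Proposition~\ref{prop:descent}.

Finally, let $M$ be a model over $\cH$, and apply Theorem~\ref{thm:codes} to its sorts to obtain a locale $L$. Let $\cK$ be the product of $\cH$ with the indiscrete groupoid on $L$, so that
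\[
K_0 = L \times H_0, \qquad K_1 = L \times L \times H_1 .
\]
The projection $\Xi \colon \cK \to \cH$ is a surjective weak equivalence, and the sorts of $\Xi^*M$ have codes. By \ref{G:objects} we may identify the underlying model of $\Xi^*M$ with $\rE_{\Phi_0}$ for some $\Phi_0 \colon K_0 \to \rG_0$. Each arrow $k \colon a \to b$ of $\cK(Y)$ then acts by a homomorphism $\rE_{\Phi_0 a} \to \rE_{\Phi_0 b}$, which by \ref{G:arrows} is $\rE_{\Phi k}$ for a unique arrow $\Phi k$ of $\rG(Y)$. By uniqueness, $\Phi$ preserves identities and composites and is natural in $Y$. It is thus an internal functor with $\Phi^*\rE \cong \Xi^*M$, and so $(\Xi,\Phi)^*\rE \cong M$ by Proposition~\ref{prop:descent}.
\end{proof}

\subsection{The groupoid case}

Let $\rG_{\cong}$ be the core of $\rG$, that is, its groupoid of invertible arrows, and let $\Mod_{\cong}(\cH)$ be the core of $\Mod(\cH)$. We also recover \cite[Corollary 6.7]{MW}.

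\begin{corollary}
There is an equivalence $\AGrpd(\cH,\rG_{\cong}) \simeq \Mod_{\cong}(\cH)$, pseudonatural in the localic groupoid $\cH$.
\end{corollary}

\begin{proof}
The apex of an anafunctor out of $\cH$ has a fully faithful functor to $\cH$, so it is a groupoid. Functors from a groupoid to $\rG$ factor uniquely through $\rG_{\cong}$, and a transformation between them is invertible exactly when it too factors through $\rG_{\cong}$. Hence $\AGrpd(\cH,\rG_{\cong})$ is the core of $\ACat(\cH,\rG)$, and we take cores in Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The geometric and dual geometric theorems have the same proof, and the only substantial difference between them lies in Lemma~\ref{lem:countable}. We end with two by-products.

\subsection*{Fewer covers}

Essential surjectivity used only covers of the form $L \times H_0 \to H_0$ with $L \to 1$ an open surjection. The proof of Theorem~\ref{thm:main} therefore remains valid, in both cases, if anafunctors are defined using open surjections in place of all effective descent morphisms.

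\subsection*{The Alexandroff--Hausdorff theorem}

For a compact Hausdorff locale $X$, Theorem~\ref{thm:codes} with $B = 1$ gives a map $L \to Q$, where $Q$ is the locale of partial surjections from $2^\N$ to $X$. The composite $L \to Q \to 1$ is an open surjection. Open surjections are triquotients, and if a composite $g \circ f$ is a triquotient then so is $g$ \cite{Plewe}. Hence $Q \to 1$ is a triquotient, which is the pointfree Alexandroff--Hausdorff theorem of \cite[Theorem 3.7]{MW}.

\end{document}
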